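\documentclass[a4paper,10pt]{amsart}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{lmodern}
\usepackage[english]{babel}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}


\title[Chromatic and cochromatic number of $K_n$-free graphs]{The largest difference between the chromatic and cochromatic number of $K_n$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{cochromatic number} $\zeta(G)$ is the least number of cliques and independent sets needed to partition the vertices of a graph $G$. Erd\H{o}s, Gimbel and Straight studied the largest value $f(n)$ of $\chi(G)-\zeta(G)$ over $K_n$-free graphs $G\not\simeq K_{n-1}$ and determined it for $n\le 4$. Steiner refuted their conjecture for $n=5$ by constructing $K_5$-free graphs with $\zeta=4$ and $\chi=7$. We show that
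\begin{itemize}
    \item every $K_5$-free graph satisfies $\chi\le \zeta+3$, so that $f(5)=3$,
    \item for every $k\ge 4$, infinitely many $K_5$-free graphs have $\zeta=k$ and $\chi=k+3$, which answers a question of Steiner, and
    \item $f(n)=R(n,n)^{1-o(1)}$, where $R(n,n)$ is the diagonal Ramsey number.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}
A set of vertices in a graph $G$ is \emph{homogeneous} if it is a clique or an independent set. Following Lesniak and Straight~\cite{LS}, the \emph{cochromatic number} $\zeta(G)$ is the least number of homogeneous sets that partition $V(G)$. It never exceeds the chromatic number $\chi(G)$, and one may ask how much smaller it can be. For random graphs, we refer to the recent work of Heckel~\cite{Heckel} and Petkov~\cite{Petkov}. Our subject is the extremal version of the question, which goes back to Erd\H{o}s, Gimbel and Straight~\cite{EGS}. For $n\ge 3$, let $f(n)$ be the maximum of $\chi(G)-\zeta(G)$ over all graphs $G\not\simeq K_{n-1}$ with clique number $\omega(G)<n$. It is shown in~\cite{EGS} that this maximum exists, that it is exponential in $n$, and that $f(3)=0$ and $f(4)=1$. It is also shown there that $f(n)\ge n-2$ for $n\ge 5$, so in this range the exclusion of $K_{n-1}$ makes no difference.

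\medskip

\paragraph{\textbf{Graphs without $K_5$.}} The examples in~\cite{EGS} that give $f(5)\ge 3$ have cochromatic number at most $3$, and the authors expected this to be necessary.

\begin{conjecture}[Erd\H{o}s, Gimbel, Straight~\cite{EGS}]\label{conj:egs}
If $\omega(G)<5$ and $\zeta(G)\ge 4$, then $\chi(G)-\zeta(G)\le 2$.
\end{conjecture}

In 2024, Steiner~\cite{Steiner} disproved the conjecture by constructing infinitely many $K_5$-free graphs with $\zeta=4$ and $\chi=7$. This also settled a finiteness question of Erd\H{o}s and Gimbel~\cite{EG}. His result leaves two things undecided. The first is whether the conjecture also fails for larger cochromatic numbers.

\begin{problem}[Steiner 2024~\cite{Steiner}]\label{prob:steiner}
Given $k\ge 5$, does some $K_5$-free graph have cochromatic number $k$ and chromatic number $k+3$?
\end{problem}

The second is whether the difference can exceed $3$, that is, what the value of $f(5)$ is. Steiner reduced this to a finite computation, but to our knowledge the value has remained unknown. Our main result settles both questions.

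\begin{theorem}\label{thm:main}
Every graph $G$ with $\omega(G)<5$ satisfies
$$\chi(G)\le \zeta(G)+3.$$
In particular, $f(5)=3$. Moreover, for every $k\ge 4$ there are infinitely many graphs $G$ with $\omega(G)<5$, $\zeta(G)=k$ and $\chi(G)=k+3$.
\end{theorem}

The condition $k\ge 4$ is necessary. Graphs with $\zeta\le 2$ are bipartite, co-bipartite or split, hence perfect, so they are $4$-colorable if they are $K_5$-free. It follows that a $K_5$-free graph with $\zeta=3$ and $\chi=6$, such as the join of two $5$-cycles, is a union of three cliques and has at most $12$ vertices.

The examples for Theorem~\ref{thm:main} are given in Section~\ref{sec:main}. The first of them is a classical Ramsey graph on $13$ vertices, which turns out to be a counterexample to Conjecture~\ref{conj:egs} of the smallest possible order. Most of the work goes into the upper bound, which we derive from the following statement.

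\begin{theorem}\label{thm:order}
For every $k\ge 1$, every $K_5$-free graph with at most $4k$ vertices is $(k+3)$-colorable.
\end{theorem}

For $k\le 4$, this follows from a result of Gy\'arf\'as, Seb\H{o} and Trotignon~\cite{GST}, who showed that $\chi\le\omega+3$ for graphs with at most $16$ vertices; see also Nenov~\cite{Nenov09}. The decisive cases are $k=5$ and $k=6$. We prove Theorem~\ref{thm:order} in Section~\ref{sec:order}. The proof involves no new computation, but it quotes two published computer-assisted results on the Ramsey number $R(4,5)$.

\medskip

\paragraph{\textbf{Larger cliques.}} The function $f$ is bounded from above by the diagonal Ramsey number, by a greedy argument as in~\cite{Steiner}. Our second result shows that this bound is tight up to a subexponential factor.

\begin{theorem}\label{thm:ramsey}
For all sufficiently large $n$,
$$2^{-5\sqrt{n}}\,R(n,n)\le f(n)<R(n,n).$$
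\end{theorem}

Since $R(n,n)\ge 2^{n/2}$ for $n\ge 3$~\cite{Erdos47}, this gives $f(n)=R(n,n)^{1-o(1)}$. Thus $f(n)^{1/n}$ converges if and only if $R(n,n)^{1/n}$ does, and then the limits agree. The proof is in Section~\ref{sec:ramsey}. We also note that, for any $n$, a hypothesis like the one in Conjecture~\ref{conj:egs} can save at most one color.

\begin{proposition}\label{prop:large}
For every $n\ge 5$ and all sufficiently large $k$, there is a graph $G$ with $\omega(G)<n$, $\zeta(G)=k$ and $\chi(G)\ge k+f(n)-1$.
\end{proposition}

We have not been able to close the gaps that remain in these last two statements.

\begin{problem}
Is $f(n)\ge R(n,n)/n^{O(1)}$? For $n\ge 6$, does Proposition~\ref{prop:large} hold with $f(n)$ in place of $f(n)-1$?
\end{problem}

\medskip

\paragraph{\textbf{Notation and Terminology.}} All graphs are finite and simple. We write $|F|$ for the order of a graph $F$, $\alpha(F)$ for its independence number, and $\theta(F)=\chi(\overline{F})$ for the least number of cliques that cover its vertices. Vertex sets are identified with the subgraphs they induce, and we abbreviate $X\cup\{v\}$ and $X\setminus\{v\}$ to $X+v$ and $X-v$. We write $u\sim v$ if $u$ and $v$ are adjacent. The set of neighbors of $v$ in $X$ is $N_X(v)$, and $N_X[v]=N_X(v)+v$. A vertex does not count as its own non-neighbor. Finally, $R(a,b)$ is the least $N$ such that every graph of order $N$ has a clique of size $a$ or an independent set of size $b$.

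\section{Proof of Theorem~\ref{thm:order}}\label{sec:order}
Throughout this section we pass to complements, as in~\cite{GST}. Call a graph $F$ \emph{admissible} if $\alpha(F)\le 4$. We have to show that admissible graphs of order at most $4k$ satisfy $\theta\le k+3$. We first describe the admissible graphs of order $14$ with $\theta\ge 7$, and then use this description for the orders $17$ and $24$. The following results will be used without proof.

\begin{theorem}\label{thm:tools}
\leavevmode
\begin{enumerate}
    \item \textup{(Greenwood and Gleason~\cite{GG}; McKay and Radziszowski~\cite{MR})} We have $R(3,3)=6$, $R(3,4)=9$, $R(3,5)=14$ and $R(4,5)=25$.
    \item \textup{(Angeltveit and McKay~\cite[Table~1]{AM})} Every $K_4$-free admissible graph of order $24$ has at least $116$ edges.
    \item \textup{(Nenov~\cite{Nenov84}, see also~\cite{JR})} If $\alpha(Y)\le 3$ and $|Y|\le 10$, then $\theta(Y)\le 4$.
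    \item \textup{(Gallai~\cite{Gallai})} If $Y$ is connected and $\theta(Y-v)<\theta(Y)$ for every vertex $v$, then $|Y|\ge 2\theta(Y)-1$.
\end{enumerate}
\end{theorem}

\begin{observation}\label{obs:basic}
Let $F$ be an admissible graph.
\begin{enumerate}
    \item A triangle-free set of non-neighbors of a vertex has size at most $8$.
    \item A triangle-free set of common non-neighbors of two non-adjacent vertices has size at most $5$, and if it has size $5$, then it induces a $5$-cycle.
    \item If $F$ is $K_4$-free, then any $10$ non-neighbors of a vertex contain two disjoint triangles.
    \item Let $C$ be a triangle-free set of $13$ vertices and $w\notin C$. Then $C$ is $4$-regular and $|N_C(w)|\ge 5$. If $N_C(w)-u$ is independent for some $u\in C$, then $N_C(w)=N_C[u]$.
\end{enumerate}
\end{observation}
\begin{proof}
The sets in (1) and (2) have independence number at most $3$ and $2$, respectively. So these items follow from $R(3,4)=9$, $R(3,3)=6$ and the fact that $C_5$ is the only triangle-free graph of order $5$ with $\alpha\le 2$. In (3), Theorem~\ref{thm:tools}(3) partitions the $10$ vertices into at most four cliques of size at most $3$, and two of these must be triangles.

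In (4), neighborhoods within $C$ are independent, so all degrees in $C$ are at most $4$. By~(1), they are at least $4$, and $|N_C(w)|\ge 5$. If $N_C(w)-u$ is independent, then $C-u+w$ is also a triangle-free set of $13$ vertices, so it is $4$-regular. This forces $N_C(w)-u=N_C(u)$, and $u\in N_C(w)$ because $|N_C(w)|\ge 5$.
\end{proof}

We say that a vertex outside an induced $5$-cycle $C$ is \emph{attached} to $C$ if it is adjacent to three consecutive vertices of $C$. A vertex that is not attached to $C$ has two non-adjacent non-neighbors on $C$.

\begin{observation}\label{obs:attached}
Let $C$ be an induced $5$-cycle in an admissible graph.
\begin{enumerate}
    \item If $p,p',w\notin C$ form an independent set of size $3$, and $p,p'$ have no neighbors on $C$, then $w$ is attached to $C$.
    \item If $K$ is a clique of vertices attached to $C$, then $\theta(C\cup K)\le 3$.
\end{enumerate}
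\end{observation}
\begin{proof}
If (1) failed, there would be an independent set of size $5$. For (2), let $C=c_1c_2c_3c_4c_5$. Any three consecutive vertices of $C$ include one of the cliques $\{c_1\}$, $\{c_2,c_3\}$, $\{c_4,c_5\}$, so each vertex of $K$ can be added to one of them.
\end{proof}

The first item of the next lemma is also a consequence of the results in~\cite{GST}.

\begin{lemma}\label{lem:small}
Let $F$ be an admissible graph.
\begin{enumerate}
    \item If $|F|\le 10$ and $\theta(F)\ge 6$, then $F$ is the disjoint union of two $5$-cycles.
    \item If $|F|=8$ and $\theta(F)\ge 5$, then $F$ has an isolated vertex, or $V(F)$ can be partitioned into an induced $5$-cycle and a path on three vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $k=6$ in (1) and $k=5$ in (2), and let $Y$ be a minimal induced subgraph with $\theta(Y)=k$. Theorem~\ref{thm:tools}(4) applies to each component of $Y$. As $|Y|\le 2k-2$, there are at least two components, and their values of $\theta$ sum to $k$. By minimality, a component with $\theta=1$ is a single vertex, and no component has $\theta=2$. A component with $\theta=3$ is the complement of an odd cycle of length at least $5$, so it is a $5$-cycle if it has at most $6$ vertices.

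In (1), no component is a single vertex, since the rest of $Y$ would contradict Theorem~\ref{thm:tools}(3). Hence there are two components, each with $\theta=3$ and five vertices.

In (2), the values of $\theta$ on the components are $(4,1)$ or $(3,1,1)$, because $\alpha(F)\le 4$. In the first case $Y=F$, and $F$ has an isolated vertex. In the second case $Y$ consists of a $5$-cycle and two isolated vertices $p,p'$. Either the eighth vertex of $F$ is adjacent to both $p$ and $p'$, or one of them is isolated in $F$.
\end{proof}

We now turn to graphs of order $14$.

\begin{lemma}\label{lem:twotriangles}
If $F$ is admissible, $|F|=14$ and $\theta(F)\ge 7$, then $F$ contains neither a $K_4$ nor two disjoint triangles.
\end{lemma}
\begin{proof}
Suppose that $Q$ is a clique of size $4$. Then $\theta(F-Q)\ge 6$, so $F-Q$ is the disjoint union of two $5$-cycles by Lemma~\ref{lem:small}(1). Since $\alpha(F)\le 4$, each vertex of $Q$ is attached to one of the two cycles. Observation~\ref{obs:attached}(2) now gives $\theta(F)\le 6$, a contradiction.

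Suppose next that $T_1,T_2$ are disjoint triangles. Then $L=F-(T_1\cup T_2)$ has $\theta(L)\ge 5$. If $p$ were isolated in $L$, we could use the cliques $T_2$ and $N_{T_1}[p]$, and cover the remaining vertices, which are at most $10$ non-neighbors of $p$, by four cliques using Theorem~\ref{thm:tools}(3). Thus, by Lemma~\ref{lem:small}(2), $F$ has a \emph{splitting}, by which we mean a partition of $V(F)$ into an induced $5$-cycle $C$, a path $P=psp'$ (not necessarily induced) and two triangles. Every splitting has the following properties.

\medskip

(i) The ends $p,p'$ of $P$ are non-adjacent and have no neighbors on $C$.

(ii) Each of the two triangles contains a vertex whose only neighbor on $P$ is $p$, and a vertex whose only neighbor on $P$ is $p'$.

\medskip

Indeed, if (i) fails, then $P$ is a triangle or $C\cup P$ has a perfect matching. Either way $\theta(C\cup P)\le 4$, and so $\theta(F)\le 6$. For (ii), suppose by symmetry that one of the triangles, $T$, has no vertex whose only neighbor on $P$ is $p'$. Then each vertex of $T$ is adjacent to $p$, or adjacent to both $s$ and $p'$, or adjacent to neither $p$ nor $p'$. We add vertices of the first kind to the clique $\{p\}$ and vertices of the second kind to $\{s,p'\}$. The others are covered together with $C$ by three cliques, by (i) and Observation~\ref{obs:attached}. Again $\theta(F)\le 6$, which proves (ii).

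Given a splitting, write its triangles as $T_i=\{u_i,u_i',t_i\}$ for $i=1,2$, where $N_P(u_i)=\{p\}$ and $N_P(u_i')=\{p'\}$. We may assume that $t_1\sim p$. If $t_1\sim p'$, it suffices to reverse $P$. If $t_1$ is adjacent to neither end of $P$, then it is attached to $C=c_1c_2c_3c_4c_5$, say with neighbors $c_1,c_2,c_3$. In that case we pass to the splitting with cycle $psp'u_1'u_1$, path $c_3c_4c_5$ and triangles $\{t_1,c_1,c_2\}$ and $T_2$. There the end $c_3$ has two neighbors in the first triangle, as required.

Now $T^*=\{p,u_1,t_1\}$ is a triangle, and $C$, the path $sp'u_1'$, $T^*$ and $T_2$ form another splitting. By (i), $u_1'$ has no neighbor on $C$. By (ii), some vertex of $T_2$ has $s$ as its only neighbor on $sp'u_1'$, and this can only be $t_2$. Some other vertex of $T_2$ has $u_1'$ as its only neighbor on this path, and since $u_2'\sim p'$, it is $u_2$. We have shown that $t_1\sim p$ implies
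\begin{equation}\label{eq:split}
N_C(u_1')=\emptyset,\qquad t_2\sim s,\qquad t_2\not\sim p',\qquad u_2\sim u_1'.
\end{equation}
As $p$ is adjacent to neither $u_1'$ nor $u_2'$, Observation~\ref{obs:attached}(1) shows that $u_2'\sim u_1'$ or $u_2'$ is attached to $C$.

Suppose that $t_2\not\sim p$. Then $t_2$ is attached to $C$. The cliques $T^*$, $\{s,p'\}$ and $\{u_1',u_2\}$ cover everything except $C$, $t_2$ and $u_2'$. If $u_2'\sim u_1'$, we add $u_2'$ to the last of these cliques. In both cases, Observation~\ref{obs:attached}(2) covers what is left by three cliques, a contradiction.

Hence $t_2\sim p$, and \eqref{eq:split} also holds with the indices $1$ and $2$ exchanged. In particular, $N_C(u_2')=\emptyset$ and $t_1\not\sim p'$. The former gives $u_2'\sim u_1'$. So $C$, the path $t_2sp'$ and the triangles $T^*$ and $\{u_1',u_2,u_2'\}$ form a splitting. But $p'$ has no neighbor in $T^*$, contrary to (ii).
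\end{proof}

\begin{lemma}\label{lem:transversal}
If an admissible graph $F$ of order $14$ contains neither a $K_4$ nor two disjoint triangles, then some vertex lies in all triangles of $F$.
\end{lemma}
\begin{proof}
Suppose that every vertex is avoided by some triangle. Note that $F$ has minimum degree at least $4$, by Observation~\ref{obs:basic}(3).

Some two triangles share exactly one vertex. Otherwise, given a triangle $xyz$, a triangle avoiding $x$ and a triangle avoiding $y$ would have the form $yza$ and $xza$ with the same vertex $a$, giving a $K_4$. So let $xyc$ and $xzb$ be triangles that share only $x$. A triangle avoiding $x$ meets both, so we may assume that it is $yza$ for some vertex $a$. Then $T=\{x,y,z\}$ is a triangle. Since there is no $K_4$, each of $a,b,c$ has exactly two neighbors in $T$, and these three vertices are distinct. Furthermore,

\medskip

($\ast$) every triangle has at least two vertices in $T$.

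\medskip

Indeed, every triangle meets $T$. If one met $T$ only in $x$, say, then it would have to meet $yza$ in $a$, although $a\not\sim x$.

Let $L=F-T$, let $D$ be the set of vertices of $L$ with two neighbors in $T$, and let $U=L\setminus D$. By ($\ast$), the sets $L+x$, $L+y$ and $L+z$ are triangle-free. Hence $N_L(x)$, $N_L(y)$ and $N_L(z)$ are independent. Any two vertices of $D$ have a common neighbor in $T$, so $D$ is independent too, and $|D|\in\{3,4\}$. The degrees are restricted as follows.
\begin{itemize}
    \item Each vertex of $T$ has $3$ or $4$ neighbors in $L$, by Observation~\ref{obs:basic}(1).
    \item Each vertex of $U$ lies in no triangle, so it has degree exactly $4$.
    \item Each vertex of $D$ has degree exactly $5$, and hence three neighbors in $U$. For example, $a$ has at most four neighbors in the triangle-free set $L+y$, and at most eight non-neighbors because they all lie in $L+x$.
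\end{itemize}
A vertex $x'\in N_U(x)$ has nine non-neighbors. They contain a triangle, as $R(3,4)=9$, and by ($\ast$) this triangle consists of $y$, $z$ and a vertex of $D$. This proves the second half of the following statement, which also holds with $x,y,z$ permuted.

\medskip

($\ast\ast$) A vertex of $N_U(x)$ has no neighbor in $N_D(x)$, and it has a non-neighbor in $N_D(y)\cap N_D(z)$.

\medskip

Suppose that $D=\{a,b,c\}$. Then $x,y,z$ have neighbors $x',y',z'\in U$, respectively. These are distinct and, by ($\ast\ast$), have no neighbors in $D$. Two of them are non-adjacent since $L$ is triangle-free, and together with $D$ they form an independent set of size $5$. This is impossible.

So by symmetry we may assume that $D=\{a,a',b,c\}$, where $a'$ is adjacent to $y$ and $z$. Then $|U|=7$, and every vertex of $U$ has a neighbor in $D$ because $\alpha(F)\le 4$. By ($\ast\ast$), it follows that $y$ and $z$ have no neighbors in $U$. They therefore have degree $5$, and since the degree sum of $F$ is even, $x$ has exactly two neighbors $x_1,x_2$ in $U$. By ($\ast\ast$) again, each $x_i$ is adjacent to neither $b$ nor $c$, and to exactly one of $a,a'$.

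The common non-neighbors of $b$ and $c$ lie in $L$ and include $a,a',x_1,x_2$. These four vertices span only two edges, so they do not lie on an induced $5$-cycle. By Observation~\ref{obs:basic}(2), there is no further common non-neighbor. Hence the independent triples $N_U(b)$ and $N_U(c)$ cover the five vertices of $U\setminus\{x_1,x_2\}$, and we can write
$$N_U(b)=\{s,b_1,b_2\},\qquad N_U(c)=\{s,c_1,c_2\}.$$
Neither $\{c,z,x_i,b_1,b_2\}$ nor $\{b,y,x_i,c_1,c_2\}$ is independent, so $x_i$ has a neighbor in $\{b_1,b_2\}$ and a neighbor in $\{c_1,c_2\}$. Together with $x$ and one of $a,a'$, these are all four neighbors of $x_i$. Consequently $s$ has no neighbor in $U$. The triangle-free set $U-s$ has six vertices, so it contains an independent triple. Adding $s$ and $y$ gives an independent set of size $5$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:14}
If $F$ is admissible, $|F|\le 14$ and $\theta(F)\ge 7$, then $F$ contains a triangle-free set of $13$ vertices.
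\end{lemma}
\begin{proof}
For $|F|=14$, combine Lemmas~\ref{lem:twotriangles} and~\ref{lem:transversal}. Otherwise, add vertices adjacent to all other vertices until the order is $14$. The resulting graph is admissible with $\theta\ge 7$, so it is $K_4$-free by Lemma~\ref{lem:twotriangles}. As $F$ has an edge, only one vertex was added, and $F$ is triangle-free.
\end{proof}

For order $17$ we need, besides the bound on $\theta$, some control over one clique of the cover.

\begin{lemma}\label{lem:17}
Let $F$ be an admissible graph of order $17$.
\begin{enumerate}
    \item We have $\theta(F)\le 7$.
    \item If $F$ is $K_4$-free and $T$ is a triangle of $F$, then there is a triangle $K$ with $|K\cap T|\ge 2$ and $\theta(F-K)\le 6$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $R(3,5)=14$, $F$ has a triangle. Let $T=\{w_1,w_2,w_3\}$ be any triangle. Both statements are clear if $\theta(F-T)\le 6$, so assume otherwise. By Lemma~\ref{lem:14}, $F-T=C+x$, where $C$ is a triangle-free set of $13$ vertices. Call $b\in C$ \emph{rich} if it has at least two neighbors in $T$, and let $K_b$ be the clique $N_T[b]$. We claim that

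\medskip

($\dagger$) if $b$ is rich and $\theta(F-K_b)\ge 7$, then $N_C[b]\subseteq N_C(x)$ and $|N_C(x)|\le 6$.

\medskip

If $b$ has three neighbors in $T$, then $F-K_b=C-b+x$ is triangle-free by Lemma~\ref{lem:14}, and Observation~\ref{obs:basic}(4) gives $N_C(x)=N_C[b]$. So let $N_T(b)=\{w_1,w_2\}$. By Lemma~\ref{lem:14}, the graph $F-K_b=C-b+w_3+x$ becomes triangle-free after deleting some vertex $u$. We have $u\neq x$, since $N_C(w_3)\subseteq C-b$ has at least five vertices and therefore spans an edge. If $u=w_3$, then $N_C(x)=N_C[b]$ as before. Finally, let $u\in C-b$. Then $N_C(w_3)-u$ is independent, so $N_C(w_3)=N_C[u]$, and in particular $b\not\sim u$. Now $C'=C-u+w_3$ is a triangle-free set of $13$ vertices, and $C'-b+x$ is triangle-free. Applying Observation~\ref{obs:basic}(4) to $C'$ gives $N_{C'}(x)=N_{C'}[b]=N_C[b]$. Thus $N_C[b]\subseteq N_C(x)\subseteq N_C[b]+u$, which proves ($\dagger$).

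Any distinct $b,b'\in C$ satisfy $|N_C[b]\cup N_C[b']|\ge 8$. For adjacent vertices this holds because $C$ is $4$-regular and triangle-free, and for non-adjacent vertices it follows from Observation~\ref{obs:basic}(2). By ($\dagger$), at most one rich vertex $b$ satisfies $\theta(F-K_b)\ge 7$.

By Observation~\ref{obs:basic}(4), there are at least $15$ edges between $T$ and the $13$ vertices of $C$. Hence there are at least two rich vertices, or there is exactly one and it has three neighbors in $T$. In the former case some rich vertex $b$ satisfies $\theta(F-K_b)\le 6$, and both statements follow. The latter case cannot occur if $F$ is $K_4$-free, so (2) is proved.

It remains to prove (1) when $b$ is the only rich vertex. Suppose that $\theta(F)\ge 8$. Then $N_C[b]\subseteq N_C(x)$ by ($\dagger$). The three sets $N_C(w_i)-b$ are pairwise disjoint, so at most one of them equals $N_C(b)$. By Observation~\ref{obs:basic}(4), two of them span an edge, say $e_i\subseteq N_C(w_i)-b$ for $i=1,2$. Each $e_i$ contains at most one of the four neighbors of $b$ in $C$, so we can pick $b'\in N_C(b)\setminus(e_1\cup e_2)$. The triangles $e_1+w_1$, $e_2+w_2$ and $\{x,b,b'\}$ are pairwise disjoint. Deleting the first leaves a graph of order $14$ with $\theta\ge 7$ and two disjoint triangles, contrary to Lemma~\ref{lem:twotriangles}.
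\end{proof}

\begin{lemma}\label{lem:24}
Admissible graphs of order $20$ satisfy $\theta\le 8$, and admissible graphs of order $24$ satisfy $\theta\le 9$.
\end{lemma}
\begin{proof}
For order $20$, delete a triangle and apply Lemma~\ref{lem:17}(1). Now let $F$ be admissible of order $24$. If $F$ has a $K_4$, we delete it and use the first statement. So let $F$ be $K_4$-free. By Theorem~\ref{thm:tools}(2), some vertex $v$ has degree at least $10$. Its neighborhood is triangle-free, so its degree is at most $13$. The set $M$ of non-neighbors of $v$ thus satisfies $10\le |M|\le 13$.

It suffices to partition $F-v$ into at most nine cliques of which at most eight meet $M$. Then either $v$ can form a clique of its own, or it can be added to a clique that avoids $M$.

Suppose that $|M|\le 12$. By Observation~\ref{obs:basic}(3), $M$ contains disjoint triangles $T_1,T_2$. By Lemma~\ref{lem:17}(1), the other $17$ vertices of $F-v$ can be partitioned into at most seven cliques. At most $|M|-6\le 6$ of these meet $M$, so we are done.

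Suppose that $|M|=13$. Choose a triangle $T$ in $M$, and then disjoint triangles $T_1,T_2$ among the ten vertices of $M\setminus T$. Apply Lemma~\ref{lem:17}(2) to $T$ and the graph $F^*=F-v-(T_1\cup T_2)$. We obtain a triangle $K$ with at least two vertices in $M$ and a partition of $F^*-K$ into at most six cliques. Only at most $13-6-2=5$ vertices of $M$ lie in $F^*-K$. Together with $T_1$, $T_2$ and $K$, these cliques therefore form the required partition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Let $F$ be admissible with $|F|\le 4k$. We show that $\theta(F)\le k+3$ by induction on $k$. Adding a vertex adjacent to all others preserves admissibility and does not decrease $\theta$, so we may assume that $|F|=4k$. The case $k=1$ is trivial. The cases $k=2$ and $k=3$ follow from Lemmas~\ref{lem:small}(1) and~\ref{lem:14}. The case $k=4$ follows from Lemma~\ref{lem:17}(1) after adding one more such vertex, and the cases $k=5,6$ are Lemma~\ref{lem:24}. If $k\ge 7$, then $|F|\ge R(4,5)$, so we can delete a $K_4$ and apply the induction hypothesis.
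\end{proof}

\section{Proofs of Theorem~\ref{thm:main} and Proposition~\ref{prop:large}}\label{sec:main}
Our examples come from the construction of Mycielski~\cite{Mycielski}. The graph $\mu(G)$ arises from $G$ by adding, for each $v\in V(G)$, a vertex $v'$ adjacent to the neighbors of $v$ in $G$, and then a vertex $z$ adjacent exactly to all the vertices $v'$. It is well known that $\chi(\mu(G))=\chi(G)+1$, and that $\omega(\mu(G))=\omega(G)$ if $G$ has an edge. Call a partition into homogeneous sets \emph{good} if at least one of its parts is independent.

\begin{observation}\label{obs:mycielski}
If $G$ has a good partition with $k$ parts, then $\mu(G)$ has a good partition with $k+1$ parts.
\end{observation}
\begin{proof}
The vertex $z$ has no neighbor in $V(G)$, so it can be added to an independent part. The vertices $v'$ form one new independent part.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
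Let $\omega(G)<5$, and partition $V(G)$ into $a$ cliques and $b$ independent sets with $a+b=\zeta(G)$. The cliques contain at most $4a$ vertices in total, so their union is $(a+3)$-colorable by Theorem~\ref{thm:order}. Giving each independent set a new color shows that $\chi(G)\le \zeta(G)+3$.

For the examples, let $G_4$ be the graph on $\mathbb{Z}_{13}$ in which distinct $i,j$ are adjacent unless $i-j\in\{\pm1,\pm5\}$. This is the Ramsey graph of Greenwood and Gleason~\cite{GG}, with $\omega(G_4)=4$ and $\alpha(G_4)=2$. In particular, $\chi(G_4)\ge 7$. The three cliques
$$\{0,2,4,6\},\qquad \{8,10,12,1\},\qquad \{3,5,7,9\}$$
and the independent set $\{11\}$ form a good partition. Define $G_{k+1}=\mu(G_k)$ for $k\ge 4$. By induction and Observation~\ref{obs:mycielski}, $\omega(G_k)=4$, $\chi(G_k)\ge k+3$, and $G_k$ has a good partition with $k$ parts. These properties persist when a vertex in an independent part is replaced by any positive number of pairwise non-adjacent copies. Each of the infinitely many graphs $G$ obtained in this way satisfies
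$$k+3\le \chi(G)\le \zeta(G)+3\le k+3,$$
and hence $\zeta(G)=k$ and $\chi(G)=k+3$.
\end{proof}

Any counterexample to Conjecture~\ref{conj:egs} has chromatic number at least $7$, so by Theorem~\ref{thm:order} none has fewer vertices than $G_4$.

\begin{proof}[Proof of Proposition~\ref{prop:large}]
Take a graph with $\omega<n$, $\zeta=m$ and $\chi=m+f(n)$, and let $k>m$. After adding an isolated vertex, it has a good partition with $m+1$ parts. Applying $\mu$ exactly $k-m-1$ times yields a graph with $\omega<n$, $\zeta\le k$ and $\chi=k+f(n)-1$. If $\zeta<k$, add the vertices of a disjoint triangle-free graph of chromatic number at least $2k$, one at a time. That graph has cochromatic number at least $k$, and each step increases $\zeta$ by at most one. So we can stop when $\zeta=k$.
\end{proof}

\section{Proof of Theorem~\ref{thm:ramsey}}\label{sec:ramsey}
The idea of the lower bound is to join a Ramsey graph to a graph with small clique number and large chromatic number. The vertices of the second graph need new colors, but they fit into the cliques that cover the first. We write $R_k=R(k,k)$ and use the bounds $R_{k+1}\le 2R(k+1,k)$ and $R_k\le 4^k$ of Erd\H{o}s and Szekeres~\cite{ES}. The first lemma controls what is lost by starting from a slightly smaller Ramsey graph.

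\begin{lemma}\label{lem:step}
If $n\ge 5$ and $2\le k<n$, then $R_{k+1}\le 2R_k+2n^2f(n)$.
\end{lemma}
\begin{proof}
Take a graph of order $R(k+1,k)-1$ with $\omega\le k$ and $\alpha\le k-1$. As long as at least $R_k$ vertices remain, remove a clique of size $k$. If $t$ cliques are removed in total, then $R(k+1,k)\le R_k+tk$. Their union is a $K_n$-free graph with $\zeta\le t$ and $\chi\ge tk/(k-1)$, so $t\le (k-1)f(n)$. Therefore $R_{k+1}\le 2R(k+1,k)\le 2R_k+2k(k-1)f(n)$.
\end{proof}

The second lemma is a standard application of the probabilistic method of Erd\H{o}s~\cite{Erdos47}.

\begin{lemma}\label{lem:random}
For all integers $s\ge 2$ and $t\ge 3$, there is a graph $J$ of order $t$ with $\omega(J)\le s$ and $\chi(J)\ge t^{1-2/s}/(3\ln t)$.
\end{lemma}
\begin{proof}
Let $p=t^{-2/s}$ and $r=\lceil 2p^{-1}\ln t\rceil+1$. In the random graph $G(t,p)$, the expected number of cliques of size $s+1$ plus the expected number of independent sets of size $r$ is at most
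$$\frac{t^{s+1}p^{s(s+1)/2}}{(s+1)!}+\frac{t^{r}e^{-pr(r-1)/2}}{r!}\le \frac{1}{(s+1)!}+\frac{1}{r!}<1.$$
So some graph $J$ of order $t$ has $\omega(J)\le s$ and $\alpha(J)\le r-1\le 3p^{-1}\ln t$. Now use $\chi(J)\ge t/\alpha(J)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ramsey}]
For the upper bound, let $\omega(G)<n$ and partition $V(G)$ into $a$ cliques and $b$ independent sets with $a+b=\zeta(G)$. The union of the cliques has at most $an$ vertices. Remove independent sets of size $n$ from it until fewer than $R_n$ vertices remain. This takes at most $a$ steps, and so $\chi(G)<a+b+R_n$.

For the lower bound, let $n$ be large and $s=\lceil 2\sqrt{n}\rceil$. Take a graph $H$ of order $R_{n-s}-1$ with $\omega(H),\alpha(H)\le n-s-1$. Replacing $H$ by its complement if necessary, we may assume that $\chi(H)\ge\theta(H)$. Put $t=\theta(H)$. Then $R_{n-s}/n\le t\le 4^n$, and in particular $t\ge 3$. Let $J$ be the graph of order $t$ from Lemma~\ref{lem:random}, and let $G$ be obtained from disjoint copies of $H$ and $J$ by adding all edges between them.

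We have $\omega(G)\le (n-s-1)+s<n$ and $\chi(G)=\chi(H)+\chi(J)\ge t+\chi(J)$. On the other hand, adding one vertex of $J$ to each of the $t$ cliques that cover $H$ shows that $\zeta(G)\le t$. Hence
$$f(n)\ge \chi(J)\ge \frac{t}{3t^{2/s}\ln t}\ge \frac{R_{n-s}}{5n^2\,2^{4n/s}}.$$
Applying Lemma~\ref{lem:step} for $k=n-s,\ldots,n-1$, we obtain
$$R_n\le 2^s\bigl(R_{n-s}+2n^2f(n)\bigr)\le 7n^2\,2^{s+4n/s}f(n)\le 14n^2\,2^{4\sqrt{n}}f(n).$$
For large $n$, the right-hand side is at most $2^{5\sqrt{n}}f(n)$, which completes the proof.
\end{proof}

\end{document}
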